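\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,physics}

\title{Classically-Boosted Phase Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical electronic structure methods often capture most of a ground state, and the classically-boosted variational quantum eigensolver (CB-VQE) turns a classical state of infidelity $\delta$ into a factor $\delta^2$ reduction in measurements. That gain, however, presumes an exact ansatz, retains a $1/\epsilon^2$ dependence on the precision $\epsilon$, and disappears for large systems. This paper overcomes these restrictions by boosting phase estimation instead. Damping the Hamiltonian outside the classically described sector lowers its one-norm $\lambda$ without biasing the estimated energy. An eigenvalue can then be found with $O(\delta\lambda/\epsilon)$ queries and with no ansatz or spectral gap, whereas unboosted algorithms need $\Omega(\lambda/\epsilon)$. A matching lower bound is proved, and the method is extended to classical subspaces, circuits of limited depth, and sum-of-squares spectral amplification. For fermionic Hamiltonians, a further construction replaces $\delta$ by the largest excitation probability of a single orbital. Given a good trial state, the resulting speedup does not decay with system size.
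\end{abstract}

\section{Introduction}

Ground-state energy estimation is a leading application of quantum computers, and its cost is governed by the one-norm $\lambda$ of the Hamiltonian. To reach precision $\epsilon$, the variational quantum eigensolver (VQE) \cite{vqe} takes on the order of $\lambda^2/\epsilon^2$ measurements \cite{gonthier}. Phase estimation takes $O(\lambda/\epsilon)$ queries to a block encoding \cite{qubitization}. Neither figure improves when a classical calculation has nearly solved the problem.

Radin and Johnson addressed this for VQE by diagonalizing in the span of the Hartree-Fock state $\ket{\phi}$ and an ansatz state \cite{cbvqe}. Let $\delta$ be the infidelity of $\ket{\phi}$, and let $\lambda_{\rm col}=\sum_{i\ne\phi}|\mel{i}{H}{\phi}|$, where $i$ runs over determinants. With variances set to their upper bounds, and apart from a term proportional to the correlation energy, their measurement count is
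\begin{equation}\label{eq:cbvqe}
M\approx\left(2\sqrt{\delta(1-\delta)}\,\lambda_{\rm col}+\delta\lambda\right)^2\big/\epsilon^2 .
\end{equation}
This gives a speedup of about $1/\delta^2$ in the large-basis limit. The estimate equals the ground-state energy only if the ansatz is exact. Moreover, $\delta$ tends to one as the system grows, so the speedup is lost.

Later studies have enlarged the classical subspace \cite{canoe,cash}, used mixed estimators \cite{lenihan1,lenihan2}, and supplied prior knowledge to amplitude estimation \cite{aae}. In each case the accuracy of the energy still rests on that of the states being prepared.

Phase estimation has no such bias. Jeffery and Witteveen showed that a trial state of overlap $\gamma$ allows a cost of $O(\lambda/\gamma\epsilon)$ \cite{jw}. This is optimal when the Hamiltonian is accessible only through its oracle, even for $\gamma$ near one \cite{mdw,sdw}. A trial state of small infidelity permits shorter circuits, but these must be repeated more often \cite{ding,ni}. Sum-of-squares spectral amplification (SOSSA) uses a classical \emph{lower} bound, lying $\Delta$ below the ground-state energy, to reach $O(\sqrt{\lambda\Delta}/\epsilon)$ \cite{sossa,lowchem}.

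The closest work in spirit charges an oracle only for the amplitude on which it acts, an idea formalized by Belovs and Yolcu \cite{lasvegas}. In particular, Low showed that a downfolded Hamiltonian can be simulated with normalizations weighted by the correlation contribution of each eliminated block \cite{mqsp}. Li et al.\ have also used Schur complements for eigenvalue problems \cite{schur}. Downfolding requires the eliminated block to be invertible at the energy of interest.

This study introduces classically-boosted phase estimation, which estimates an eigenvalue of the full Hamiltonian and inverts no block. Table~\ref{tab} lists the results. The analysis shows that a classical state lowers the optimal cost of phase estimation by exactly the order of $\delta$, and that this gain carries over to SOSSA. It also yields a Heisenberg-limited counterpart of Eq.~\ref{eq:cbvqe} in which $\delta$ is replaced by a single-orbital excitation probability $p$.

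\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Classical input & Unboosted & Boosted\\
\hline
A state and its energy & $\lambda/\epsilon$ & $\Theta(\sqrt\delta\,\lambda/\epsilon)$\\
A state or subspace, and the action of $H$ on it & $\lambda/\epsilon$ & $\Theta(\delta\lambda/\epsilon)$\\
The same, with a gap and depth $O(k)$ & $\lambda^2/k\epsilon^2$ & $\Theta(\delta^2\lambda^2/k\epsilon^2)$\\
A state and a sum of squares & $\sqrt{\lambda_B\Delta}/\epsilon$ & $O(\sqrt{\delta\lambda_B(\delta\Delta+E_c)}/\epsilon)$\\
Orbital occupations & $\lambda/\epsilon$ & $O((p\lambda+\sqrt p\,\lambda_{\rm col})/\epsilon)$\\
\hline
\end{tabular}
\caption{Block-encoding calls needed for precision $\epsilon$, given a trial state of fidelity at least $0.9$. The symbols and the ranges of validity are given in Sections~\ref{sec:states} and~\ref{sec:occ}.}
\label{tab}
\end{table}

\section{Theory}\label{sec:theory}

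This section first defines a damped Hamiltonian and shows that the target eigenstate is close to an approximate eigenvector of it. A bisection procedure then turns this property into an energy estimate whose cost depends only on the damped one-norm.

A block encoding of $A$ with normalization $\lambda$ is a unitary whose top-left block is $A/\lambda$. A query is one use of this unitary or its inverse, possibly controlled. The following facts from Ref.~\cite{qsvt} are used.
\begin{enumerate}
\item[(i)] Normalizations add under sums of operators and multiply under products, and they can be increased freely.
\item[(ii)] Let $X$ be Hermitian with normalization one, and let $f$ be an even or odd real polynomial of degree $k$ with $|f|\le1$ on $[-1,1]$. Then $f(X)$ can be block encoded with $O(k)$ queries. A Hadamard test on a state $\ket{\chi}$ therefore returns $\pm1$ with mean $\mel{\chi}{f(X)}{\chi}$.
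\item[(iii)] For $0<x_0\le1/3$ and $0<\eta<1/2$, there are two such polynomials of degree $O(x_0^{-1}\log\eta^{-1})$ with the following properties. One is odd and within $\eta$ of ${\rm sgn}(x)$ for $|x|\ge x_0$. The other is even, at least $1-\eta$ for $|x|\le x_0$, and at most $\eta$ in modulus for $|x|\ge3x_0$.
\end{enumerate}

Let $H\ket{\psi}=E\ket{\psi}$ with $\ket{\psi}$ normalized. The eigenvalue need not be the lowest one, and it need not be isolated. Fix $0<c\le1/100$; the value $c=1/100$ is used everywhere except in Appendix~\ref{app:overlap}. A Hermitian operator $T$ will be called a \emph{damping} if
\begin{equation}\label{eq:damping}
0\prec T\preceq I,\qquad \nu^2\equiv\norm{T^{-1}\ket{\psi}}^2\le1+c .
\end{equation}
Thus $T$ may be small wherever $\ket{\psi}$ has little weight. For a trial energy $z$, define
\begin{equation}
H_T(z)=T(H-z)T .
\end{equation}
This operator is singular exactly when $z$ is an eigenvalue of $H$, so damping introduces no bias. A related rescaling of a known subspace is used to precondition linear systems in Ref.~\cite{lowsu}.

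Let $\ket{v}=T^{-1}\ket{\psi}/\nu$. Because $T^{-1}\succeq I$,
\begin{equation}\label{eq:overlap}
\braket{\psi}{v}\ge1/\nu\ge(1+c)^{-1/2}.
\end{equation}
Furthermore, $H_T(z)\ket{v}=(E-z)T^2\ket{v}$. Since $0\preceq I-T^2\preceq I$, it follows that
\[
\norm{(I-T^2)\ket{v}}^2\le\mel{v}{I-T^2}{v}=1-\nu^{-2}\le c,
\]
and therefore
\begin{equation}\label{eq:residual}
\norm{\left[H_T(z)-(E-z)\right]\ket{v}}\le\sqrt c\,|E-z| .
\end{equation}
The damped operator thus retains the signal $E-z$ at nearly full strength, however small its norm has become.

Suppose now that the following are available:
\begin{enumerate}
\item[(a)] an interval of half-width at most $\Lambda$ that contains $E$;
\item[(b)] for each $z$ in that interval, a block encoding of $H_T(z)$ with normalization $\Lambda$, one use of which is called a \emph{step};
\item[(c)] a trial state $\ket{\chi}$ with $|\braket{\chi}{\psi}|^2\ge0.9$.
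\end{enumerate}
The interval is narrowed by bisection, in the manner of Lin and Tong \cite{lintong}. Let the current interval be $[z-\tau,z+\tau]$, and suppose that $|E-z|\ge\tau/2$. Let $\Pi$ project onto the eigenvalues of $H_T(z)$ within $|E-z|/2$ of $E-z$. All of these have the sign of $E-z$ and modulus at least $\tau/4$. Eq.~\ref{eq:residual} gives
\begin{equation}\label{eq:leak}
\norm{(I-\Pi)\ket{v}}\le2\sqrt c .
\end{equation}
By the triangle inequality for angles between states, applied to $\ket{\chi}$, $\ket{\psi}$, $\ket{v}$ and $\Pi\ket{v}$, the angle between $\ket{\chi}$ and the range of $\Pi$ is at most
\[
\arccos\sqrt{0.9}+\arctan0.1+\arcsin0.2<0.63 .
\]
Hence $\mel{\chi}{\Pi}{\chi}>0.65$.

Run the Hadamard test on $H_T(z)/\Lambda$ with the odd polynomial in (iii), taking $x_0=\tau/4\Lambda$ and $\eta=0.05$. Each repetition takes $O(\Lambda/\tau)$ steps. The mean outcome, multiplied by ${\rm sgn}(E-z)$, is at least $0.95\times0.65-0.35>1/4$. By Hoeffding's inequality, the majority of $m$ outcomes has the wrong sign with probability at most $e^{-m/32}$.

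If the majority is positive, keep $[z-\tau/2,z+\tau]$; otherwise keep $[z-\tau,z+\tau/2]$. When $|E-z|<\tau/2$, either choice retains $E$. Each round multiplies $\tau$ by $3/4$, and the procedure outputs the midpoint once $\tau\le\epsilon$.

The $j$th round from the end has $\tau>(4/3)^{j-1}\epsilon$. Allow it a failure probability of $2^{-j}\xi$, which takes $O(j+\log\xi^{-1})$ repetitions. Summing over rounds shows that, \emph{given a damping and (a)--(c), $E$ is obtained to within $\epsilon$ with probability at least $1-\xi$ in}
\begin{equation}\label{eq:cost}
M=O\!\left(\frac{\Lambda}{\epsilon}\log\frac{2}{\xi}\right)
\end{equation}
\emph{steps.} Below, $\xi=1/3$. It remains to find dampings for which $\Lambda$ is small.

\section{Query analysis of boosting with classical states}\label{sec:states}

This section constructs dampings from a single classical state and from a classical subspace, and then combines boosting with spectral amplification. The Hamiltonian is accessed through a block encoding with normalization $\lambda$. The classical sector has projector $P$, its complement has projector $Q=I-P$, and a bound
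\begin{equation}\label{eq:promise}
\mel{\psi}{Q}{\psi}\le\delta\le1/20
\end{equation}
is assumed known. Search intervals are intersected with $[-\lambda,\lambda]$, so that $H-z$ has normalization $2\lambda$. If $\delta>c/2$, the choice $T=I$ already gives $\Lambda=2\lambda=O(\delta\lambda/c)$. The constructions therefore assume $\delta\le c/2$.

The simplest case is $P=\dyad{\phi}$, where $\ket{\phi}$ also serves as the trial state. Suppose that $H\ket{\phi}=a\ket{\phi}+\ket{r}$ is known classically, with $\braket{\phi}{r}=0$. The component of $\ket{\phi}$ orthogonal to $\ket{\psi}$ has squared norm at most $\delta$, and $\norm{H-E}\le2\lambda$. Consequently
\begin{equation}
|a-E|\le2\delta\lambda,\qquad \norm{r}\le\norm{(H-E)\ket{\phi}}\le2\sqrt\delta\,\lambda .
\end{equation}
Choose $T=P+\sqrt s\,Q$ with $s=\delta/c$. Then $\nu^2\le1+\delta/s=1+c$, and
\begin{equation}\label{eq:single}
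H_T(z)=(a-z)P+\sqrt s\left(\dyad{r}{\phi}+\dyad{\phi}{r}\right)+s\,Q(H-z)Q .
\end{equation}
For $|z-a|\le2\delta\lambda$, the three terms have normalizations $2\delta\lambda$, $4\sqrt{s\delta}\,\lambda$ and $2s\lambda$. Their sum is
\[
\Lambda=2\delta\lambda\left(1+c^{-1/2}\right)^2 .
\]
Only the last term requires a query. Eq.~\ref{eq:cost} therefore shows that \emph{any eigenvalue whose eigenstate has infidelity at most $\delta$ with $\ket{\phi}$ can be estimated to within $\epsilon$ using}
\begin{equation}\label{eq:main}
M=O(\delta\lambda/\epsilon)
\end{equation}
\emph{queries.}

Each step also uses a constant number of preparations of $\ket{\phi}$ and $\ket{r}/\norm{r}$. For a determinant with $N_{\rm el}$ electrons in $N$ spin-orbitals, $\ket{r}$ has $O(N^2N_{\rm el}^2)$ nonzero amplitudes. These are the matrix elements that CB-VQE already computes.

If $a$ is known but $\ket{r}$ is not, the middle term of Eq.~\ref{eq:single} can be built from the oracle as $\sqrt s\,(QHP+PHQ)$. Its normalization is then $2\sqrt s\,\lambda$, and the cost becomes
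\begin{equation}\label{eq:energyonly}
M=O(\sqrt\delta\,\lambda/\epsilon).
\end{equation}
Appendix~\ref{app:lower} shows that Eqs.~\ref{eq:main} and~\ref{eq:energyonly} are both optimal for $\epsilon\le\delta\lambda/96$. Knowledge of the residual $\ket{r}$ is thus worth a factor of order $\sqrt\delta$.

The value of $\delta$ can be lowered by enlarging the classical sector, for example to a selected configuration interaction space. Let $P$ have any rank, let $HP$ be known, and let $\ket{\psi}$ be a ground state. Write $G=H-E\succeq0$, and let $a\ge E$ be the lowest eigenvalue of $PHP$ on the range of $P$. Since $GP\ket{\psi}=-GQ\ket{\psi}$,
\begin{equation}\label{eq:balance}
\mel{\psi}{PGP}{\psi}=\mel{\psi}{QGQ}{\psi}\le2\delta\lambda .
\end{equation}
The left side is at least $(1-\delta)(a-E)$, so $E\in[a-4\delta\lambda,a]$. With $s=2\delta/c$, define
\begin{equation}
T^{-2}=P+\frac{P(H-a)P}{2s\lambda}+\frac{Q}{s}\succeq I .
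\end{equation}
Eqs.~\ref{eq:promise} and~\ref{eq:balance} give $\nu^2\le1+2\delta/s=1+c$, so $T$ is a damping.

The operator $TGT$ is positive semidefinite, so its norm is at most the sum of the norms of its two diagonal blocks. The $Q$ block has norm at most $2s\lambda$. The eigenvalues of the $P$ block have the form $(x+a-E)/(1+x/2s\lambda)$ with $x\ge0$, and so are at most $2s\lambda+4\delta\lambda$. Throughout the search interval, therefore,
\[
\norm{H_T(z)}\le4s\lambda+8\delta\lambda\le5s\lambda .
\]
The difference $H_T(z)-sQ(H-z)Q$ then has norm at most $7s\lambda$. It depends only on $P$, $HP$ and $z$, so it can be block encoded with that normalization and no queries. Adding back $sQ(H-z)Q$ gives $\Lambda=9s\lambda=18\delta\lambda/c$.

Hence, given a trial state satisfying (c), \emph{Eq.~\ref{eq:main} holds for the ground-state energy with $\delta$ the weight outside the classical subspace, whatever its dimension.} For a space of $d$ determinants, the known operator has rank at most $2d$ and is supported on ${\rm poly}(d,N)$ determinants. Its circuit therefore has polynomial size.

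Boosting can also be combined with SOSSA. Let $H+\beta=B^\dagger B$, where $B$ has a block encoding with normalization $\sqrt{\lambda_B}$, and put $\Delta=E+\beta$ for the ground state. Take $P=\dyad{\phi}$, with $B\ket{\phi}$ and $H\ket{\phi}$ known. Let $E_c>0$ be a known upper bound on the correlation energy $a-E$. Since $0\preceq H-E\preceq\lambda_B$, one may assume $E_c\le\delta\lambda_B$. Set $\Omega=E_c/\delta$ and
\begin{equation}
C=\begin{pmatrix}B\\ \sqrt\Omega\,I\end{pmatrix},\qquad
\mathcal H=\begin{pmatrix}0&C^\dagger\\ C&0\end{pmatrix}.
\end{equation}
Both operators have normalization $\sqrt{\lambda_B+\Omega}\le\sqrt{2\lambda_B}$ and use $O(1)$ queries to $B$. With $y=\sqrt{\Delta+\Omega}$ and $y_a=\sqrt{a+\beta+\Omega}$, define the unit vectors
\[
\ket{\Psi}=\frac1{\sqrt2}\begin{pmatrix}\ket{\psi}\\ C\ket{\psi}/y\end{pmatrix},\qquad
\ket{\Phi}=\frac1{\sqrt2}\begin{pmatrix}\ket{\phi}\\ C\ket{\phi}/y_a\end{pmatrix}.
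\]
Then $\mathcal H\ket{\Psi}=y\ket{\Psi}$, and $\mathcal H\ket{\Phi}$ is known classically. Moreover,
\[
|\braket{\Phi}{\Psi}|^2=|\braket{\phi}{\psi}|^2\left(\frac{1+y/y_a}{2}\right)^2\ge(1-\delta)\frac{y^2}{y_a^2}\ge(1-\delta)\left(1-\frac{E_c}{\Omega}\right)\ge1-2\delta .
\]
The single-state construction needs only an infidelity of at most $0.1$, so it applies to the interior eigenvalue $y$ of $\mathcal H$. Estimate $y$ to within $\epsilon/2y_a$ and clip the result to $[0,y_a]$. This determines $E=y^2-\Omega-\beta$ to within $\epsilon$, at a cost of $O(\delta\sqrt{\lambda_B}\,y_a/\epsilon)$ queries. Since $y_a^2\le\Delta+2E_c/\delta$,
\begin{equation}\label{eq:sos}
M=O\!\left(\frac{\sqrt{\delta\lambda_B\,(\delta\Delta+E_c)}}{\epsilon}\right).
\end{equation}
This improves on the SOSSA cost $\sqrt{\lambda_B\Delta}/\epsilon$ by a factor of order $\sqrt\delta$ when $E_c\le\Delta$, and of order $\delta$ when $E_c\le\delta\Delta$.

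To compare directly with CB-VQE, Appendix~\ref{app:depth} limits the depth of each circuit. Suppose that $E$ is simple and separated from the rest of the spectrum by $g$. For any $k$ between a constant times $(\lambda/g)\log(2+\delta\lambda/\epsilon)$ and $\delta\lambda/\epsilon$, circuits with $O(k)$ queries achieve a total of
\begin{equation}\label{eq:depth}
M=O\!\left(\frac{\delta^2\lambda^2}{k\,\epsilon^2}\right).
\end{equation}
Appendix~\ref{app:lower} shows that this too is optimal. The $1/\delta^2$ speedup of Ref.~\cite{cbvqe} therefore holds over this whole range of depths, in every finite basis, and with no ansatz.

\section{Size-extensive boosting with orbital occupations}\label{sec:occ}

For a fixed level of classical theory, the bounds above lose their advantage in large systems, as Eq.~\ref{eq:cbvqe} does. This section constructs a damping that needs only occupation probabilities of a few orbitals at a time.

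Write the Hamiltonian as
\begin{equation}
H=E_{\rm ref}+\sum_{\ell=1}^{N_H}h_\ell O_\ell,\qquad \lambda=\sum_\ell|h_\ell|,
\end{equation}
where each $O_\ell$ is a product of two or four creation and annihilation operators and $h_\ell\ne0$. The list is closed under adjoints, with $O_{\bar\ell}=O_\ell^\dagger$ and $h_{\bar\ell}=h_\ell^*$. Under the Jordan-Wigner encoding, $O_\ell=V_\ell\Pi_\ell$. Here $V_\ell$ is a Pauli string up to a phase, and $\Pi_\ell=O_\ell^\dagger O_\ell$ projects onto the determinants that $O_\ell$ does not annihilate. Note that $\Pi_{\bar\ell}V_\ell\Pi_\ell=O_\ell$.

Suppose that a classical calculation supplies bounds $\pi_\ell\in(0,1]$ with $\mel{\psi}{\Pi_\ell}{\psi}\le\pi_\ell$. Define
\begin{equation}\label{eq:locc}
\lambda_{\rm occ}=\sum_\ell|h_\ell|\sqrt{\pi_\ell\pi_{\bar\ell}},\qquad
\omega_\ell=|h_\ell|\sqrt{\pi_{\bar\ell}/\pi_\ell},\qquad
\rho=\sum_\ell\omega_\ell\Pi_\ell .
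\end{equation}
The operator $\rho$ is diagonal in the determinant basis, with entries $\rho(x)$, and $\mel{\psi}{\rho}{\psi}\le\lambda_{\rm occ}$. Since $\omega_\ell\omega_{\bar\ell}=|h_\ell|^2$, the Cauchy-Schwarz inequality gives
\[
|h_\ell\mel{\psi}{O_\ell}{\psi}|\le\tfrac12\mel{\psi}{\omega_\ell\Pi_\ell+\omega_{\bar\ell}\Pi_{\bar\ell}}{\psi}.
\]
Summing over $\ell$ yields $|E-E_{\rm ref}|\le\mel{\psi}{\rho}{\psi}\le\lambda_{\rm occ}$, which provides the search interval. Choose
\begin{equation}
\Lambda=\lambda_{\rm occ}/c,\qquad T=(I+\rho/\Lambda)^{-1/2}.
\end{equation}
Then $\nu^2=1+\mel{\psi}{\rho}{\psi}/\Lambda\le1+c$, so $T$ is a damping.

The block encoding uses amplitudes that depend on the determinant, as in the weighted quantum walk of Childs \cite{childs}:
\begin{equation}\label{eq:prep}
{\rm PREP}\ket{x}\ket{0}=\ket{x}\,\frac{\sqrt\Lambda\ket{0}+\sum_{\ell\ge1}\sqrt{\omega_\ell\Pi_\ell(x)}\ket{\ell}}{\sqrt{\Lambda+\rho(x)}} .
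\end{equation}
For $\ell\ge1$, let SEL map $\ket{x}\ket{\ell}$ to $(h_\ell/|h_\ell|)V_\ell\ket{x}\ket{\bar\ell}$. On index $0$, let it block encode the scalar $(E_{\rm ref}-z)/\Lambda$ using one extra qubit. The top-left block of ${\rm PREP}^\dagger\,{\rm SEL}\,{\rm PREP}$ is then
\[
(\Lambda+\rho)^{-1/2}\Big[E_{\rm ref}-z+\sum_\ell\sqrt{\omega_\ell\omega_{\bar\ell}}\,\frac{h_\ell}{|h_\ell|}\,\Pi_{\bar\ell}V_\ell\Pi_\ell\Big](\Lambda+\rho)^{-1/2}=\frac{H_T(z)}{\Lambda}.
\]
Appendix~\ref{app:prep} implements this step with $\tilde O(N_H+N)$ gates, where $\tilde O$ hides logarithmic factors. This is the same order as a step of term-by-term qubitization. By Eq.~\ref{eq:cost}, \emph{given a trial state satisfying (c), $E$ can be estimated to within $\epsilon$ in}
\begin{equation}\label{eq:occcost}
M=O(\lambda_{\rm occ}/\epsilon)
\end{equation}
\emph{steps.} Only the single inequality $\mel{\psi}{\rho}{\psi}\le\lambda_{\rm occ}$ was used. If the individual $\pi_\ell$ are merely estimates, the result holds with $\lambda_{\rm occ}$ replaced by any known upper bound on $\mel{\psi}{\rho}{\psi}$.

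To relate Eq.~\ref{eq:occcost} to CB-VQE, normal order $H$ in the particle and hole operators $b_q$ that annihilate the Hartree-Fock state $\ket{\phi}$. Let $p\le1$ be a known bound on every $\mel{\psi}{b_q^\dagger b_q}{\psi}$. A term that contains an annihilator $b_q$ has $\Pi_\ell\preceq b_q^\dagger b_q$, so it may be assigned $\pi_\ell=p$. The remaining terms contain only creators and are assigned $\pi_\ell=1$. Their coefficients are the elements $\mel{i}{H}{\phi}$, up to sign. Hence
\begin{equation}\label{eq:local}
\lambda_{\rm occ}\le2\sqrt p\,\lambda_{\rm col}+p\lambda .
\end{equation}
This has the form of the bracket in Eq.~\ref{eq:cbvqe}, with $p$ in place of $\delta$, and it enters the cost linearly.

Because $b_q^\dagger b_q\preceq I-\dyad{\phi}$, one can always take $p\le\delta$, and $p$ can be far smaller. For $m$ noninteracting copies of a molecule, the infidelity $1-(1-\delta)^m$ tends to one. In contrast, $p$ and the ratio $\lambda/\lambda_{\rm occ}$ do not depend on $m$. In the large-basis regime of Ref.~\cite{cbvqe}, where $\lambda_{\rm col}/\lambda\to0$, this ratio is asymptotically at least $1/p$.

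A gain of order $1/p$ also holds for large interacting systems of bounded degree. Suppose that each orbital appears in at most $D$ terms, whose coefficients have total modulus at most $J$. Let $hO$ be a term containing only creators. Since $\ket{\psi}$ is an eigenstate, $\mel{\psi}{[O^\dagger,H]}{\psi}=0$. Only terms that share an orbital with $O$ contribute, and their total weight is at most $4J$. By Wick's theorem, each contributes at most $17$ normal-ordered monomials, and the constant part of the whole commutator is $h$. Every nonconstant normal-ordered monomial has expectation at most $\sqrt p$ in modulus. Thus $|h|\le68J\sqrt p$.

There are at most $ND$ such terms and $\lambda\le NJ$, so Eq.~\ref{eq:local} gives $\lambda_{\rm occ}=O(pNDJ)$. For constant $D$ and $\lambda=\Theta(NJ)$, the number of steps is $O(p\lambda/\epsilon)$ at every system size.

In a large system the Hartree-Fock state no longer satisfies (c), and a better trial state is needed, as it is for unboosted phase estimation. Appendix~\ref{app:overlap} treats a trial state with any overlap $|\braket{\chi}{\psi}|\ge\gamma$ with the ground state. Let $\lambda_*$ denote $\lambda_{\rm occ}$, or $\delta\lambda$ for a classical subspace, and let $g\ge0$ be a lower bound on the gap. The number of steps is
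\begin{equation}\label{eq:gamma}
M=\tilde O\!\left(\frac{\lambda_*}{\gamma\epsilon}+\frac{\lambda_*}{\gamma^3\max(g,\epsilon)}\right).
\end{equation}
For $\epsilon\le\gamma^2g$, this is the bound of Ref.~\cite{jw} with $\lambda_*$ in place of $\lambda$, up to logarithms.

\section{Conclusions}

This paper has shown that classical knowledge of an eigenstate can be used to reduce the one-norm seen by phase estimation without biasing the energy. For a classical state or subspace, the resulting cost $\Theta(\delta\lambda/\epsilon)$ is optimal in the block-encoding model. Orbital occupations give a cost that is additive over noninteracting fragments, so the benefit of boosting persists when the overlap with the classical state vanishes.

These results are asymptotic. The constants were chosen for simple proofs and are large: the single-state construction has $\Lambda=242\,\delta\lambda$. No speedup for a specific molecule is claimed. The circuits are deeper than those of CB-VQE, and a valid bound on $\delta$ or on the occupations must be supplied. Tensor-factorized block encodings also have cheaper steps than the one in Section~\ref{sec:occ}. Combining them with occupation weights, and determining whether the second term of Eq.~\ref{eq:gamma} is necessary, are left open.

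\appendix

\section{Lower bounds}\label{app:lower}

This section shows that Eqs.~\ref{eq:main}, \ref{eq:energyonly} and~\ref{eq:depth} cannot be improved, using the hybrid argument \cite{bbbv}. Set $\lambda=1$ and let $\epsilon\le\delta/96$.

Consider an algorithm that runs adaptively chosen circuits and passes only classical data between them. Each circuit makes at most $k$ queries, and each run makes at most $M$ in total. Let two oracles satisfy $\norm{U-U'}\le\theta$. After a circuit with $m\le k$ queries, the two purified states differ by at most $m\theta$ in norm. The Bhattacharyya coefficient $\sum_o\sqrt{\Pr(o)\Pr'(o)}$ of the outcomes is therefore at least $1-mk\theta^2/2$.

Conditioning on the first outcome and inducting on the number of circuits shows that the full transcripts have coefficient at least $1-Mk\theta^2/2$. Distinguishing the oracles with error at most $1/3$ requires a coefficient of at most $\sqrt8/3$. Hence
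\begin{equation}\label{eq:hybrid}
Mk\theta^2\ge1/10 .
\end{equation}
With unrestricted depth, taking $k=M$ gives $M\ge1/(4\theta)$.

Let $\ket{\phi}$ be the first basis vector and take
\[
H=\begin{pmatrix}0&\sigma\\ \sigma&h\end{pmatrix},\qquad
U=\begin{pmatrix}H&\sqrt{I-H^2}\\ \sqrt{I-H^2}&-H\end{pmatrix},
\]
with $1/4\le h\le1/2$ and $0<\sigma\le\sqrt\delta/4$. Then $\norm{H}\le1/\sqrt2$. Bounding the power series of $\sqrt{1-x^2}$ term by term shows that $\sqrt{I-H^2}$ is $1$-Lipschitz in $H$ on this set. Thus $\norm{U-U'}\le2\norm{H-H'}$.

With $R=\sqrt{h^2+4\sigma^2}$, the ground-state energy is $E=(h-R)/2$ and the gap is $R\ge1/4$. The infidelity of $\ket{\phi}$ equals $\partial E/\partial h=2\sigma^2/[R(R+h)]$. This lies between $\sigma^2/R^2$ and $\sigma^2/h^2\le\delta$, so Eq.~\ref{eq:promise} holds.

First fix $\sigma=\sqrt\delta/4$, so that $H\ket{\phi}$ does not depend on $h$. Since $R^2\le1/2$, one has $\partial E/\partial h\ge\delta/8$. The values $h=1/4$ and $h=1/4+24\epsilon/\delta$ then give energies at least $3\epsilon$ apart, with $\theta=48\epsilon/\delta$. Eq.~\ref{eq:hybrid} yields $M=\Omega(\delta/\epsilon)$, and $M=\Omega(\delta^2/k\epsilon^2)$ at depth $k$.

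In this example the second basis vector is an exact ansatz for the state orthogonal to $\ket{\phi}$. The case $k=1$ therefore also shows that the $\delta^2\lambda^2/\epsilon^2$ scaling of CB-VQE is optimal among single-query circuits.

Next fix $h=1/4$ and let $\sigma$ range over $[\sqrt\delta/8,\sqrt\delta/4]$, so that $a=0$ is fixed while $\ket{r}$ varies. Here $R\le1/2$ and $|\partial E/\partial\sigma|=2\sigma/R\ge\sqrt\delta/2$. Two values of $\sigma$ differing by $6\epsilon/\sqrt\delta$ give energies at least $3\epsilon$ apart, with $\theta=12\epsilon/\sqrt\delta$. Hence $M=\Omega(\sqrt\delta/\epsilon)$ when only $a$ is known.

\section{Efficient implementation of the weighted step}\label{app:prep}

To implement Eq.~\ref{eq:prep}, first compute $W=\Lambda+\rho(x)$ in a work register. Each term of $\rho$ inspects at most four bits of $x$. Then, for $\ell=1,\dots,N_H$, rotate the index register in the plane of $\ket{0}$ and $\ket{\ell}$ by the angle $\arcsin\sqrt{\omega_\ell\Pi_\ell(x)/W}$, and subtract $\omega_\ell\Pi_\ell(x)$ from $W$.

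After each iteration the squared amplitude of $\ket{0}$ is $W/(\Lambda+\rho(x))$. Index $\ell$ therefore receives the amplitude required by Eq.~\ref{eq:prep}. At the end $W=\Lambda$ for every $x$, so the work register can be reset.

Each $V_\ell$ is a product of at most four Majorana operators, up to a phase. SEL can thus be implemented by table lookups of size $N_H$ and four indexed Majorana operations of $\tilde O(N)$ gates each. A circuit in Section~\ref{sec:theory} has $O(\Lambda/\epsilon)$ steps and a signal of at least $1/4$. It is therefore enough to implement each step to within a small multiple of $\epsilon/\Lambda$, which requires only logarithmically many bits of arithmetic. The total is $\tilde O(N_H+N)$ gates per step.

\section{Circuits of limited depth}\label{app:depth}

This section derives Eq.~\ref{eq:depth}. Trading depth for repetitions by filtering across a gap follows Ref.~\cite{wang}. Let $T^2\succeq tI$, let $\epsilon\le\Lambda$, and let $k$ be an odd integer with
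\[
k\ge\frac{2\Lambda}{tg}\ln\frac{100\Lambda}{\epsilon}.
\]
Rounds with $\tau>\Lambda/2k$ already use circuits of $O(k)$ steps and are left unchanged.

In the remaining rounds $\tau\le tg/4$, so every eigenvalue of $H-z$ other than $E-z$ has modulus at least $3g/4$. By Ostrowski's theorem \cite{horn}, the $j$th eigenvalue of $T(H-z)T$ is the $j$th eigenvalue of $H-z$ multiplied by a number in $[t,1]$. Thus $H_T(z)$ has one eigenvalue $\mu$ with $|\mu|\le\tau$, and all the others have modulus at least $3tg/4$.

Suppose that $E-z\ge\tau/2$; the opposite sign is symmetric. The window defining $\Pi$ in Section~\ref{sec:theory} lies in $[\tau/4,3tg/8]$ and carries weight above $0.65$. It therefore contains $\mu$ and no other eigenvalue. Run the Hadamard test with the odd polynomial
\[
f(x)=F(x)\sin(k\arcsin x),
\]
where $F$ is the even polynomial in (iii) with $x_0=tg/4\Lambda$ and $\eta=k\tau/100\Lambda$. The degree of $f$ is $O(k)$. Since $k\tau/4\Lambda\le k\arcsin(\mu/\Lambda)\le\pi/4$, the mean outcome is at least
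\[
0.65\times0.99\times\frac2\pi\,\frac{k\tau}{4\Lambda}-\eta\ge\frac{k\tau}{12\Lambda}.
\]
The $j$th round from the end thus needs $O(j\Lambda^2/k^2\tau^2)$ repetitions. Summing over all rounds gives $M=O(\Lambda/\epsilon+\Lambda^2/k\epsilon^2)$.

One may take $t=s$ for a single state and $t=s/2$ for a subspace. In both cases $\Lambda=O(\delta\lambda)$ and $\Lambda/t=O(\lambda)$, which proves Eq.~\ref{eq:depth}.

\section{Trial states with small overlap}\label{app:overlap}

This section derives Eq.~\ref{eq:gamma}. For every $c\le1/100$, Sections~\ref{sec:states} and~\ref{sec:occ} provide a damping with $\Lambda=O(\lambda_*/c)$. In each case $T$ itself has a block encoding with normalization one that makes no queries to $H$. In the round of half-width $\tau$, choose
\[
c=\tfrac1{100}\min\left\{1,\ \gamma^2\max(1,g/\tau)\right\}.
\]
Let $\Pi_-$ project onto the eigenvalues of $H_T(z)$ that are at most $-\tau/4$. If $z\le E$, then $H_T(z)\succeq0$. If instead $\tau/2\le z-E\le\tau$, then
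\begin{equation}\label{eq:neg}
\norm{\Pi_-T\ket{\chi}}\ge\gamma/2,
\end{equation}
as the following two cases show.

If $g\le\tau$, then $c=\gamma^2/100$. Since $|\mel{\chi}{T}{v}|\ge\gamma/\nu$, Eq.~\ref{eq:leak} bounds the left side of Eq.~\ref{eq:neg} from below by $\gamma/\nu-\gamma/5\ge\gamma/2$.

If $g>\tau$, let $\ket{u}$ be a lowest eigenvector of $H_T(z)$, with eigenvalue $-\mu$. Using $\ket{v}$ as a test vector gives $\mu\ge(z-E)/\nu^2\ge\tau/4$, so $\ket{u}$ lies in the range of $\Pi_-$. The vector $\ket{w}=T\ket{u}$ has norm at most one and satisfies
\[
0\le\mel{w}{H-E}{w}=(z-E)\norm{w}^2-\mu\le(z-E)(1-\nu^{-2})\le c\tau .
\]
The first inequality gives $\norm{w}^2\ge\nu^{-2}$. The last shows that the component of $\ket{w}$ orthogonal to $\ket{\psi}$ has squared norm at most $c\tau/g\le\gamma^2/100$. Hence $|\braket{\psi}{w}|\ge0.98$, and
\[
|\mel{\chi}{T}{u}|=|\braket{\chi}{w}|\ge0.98\gamma-\gamma/10\ge\gamma/2 .
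\]

Let $S$ be the odd polynomial in (iii) with $x_0=\tau/16\Lambda$ and $\eta=\gamma/5$, and put
\[
F=\tfrac12\left[I-S\!\left(\frac{H_T(z)+\tau/8}{2\Lambda}\right)\right].
\]
Then $\norm{FT\ket{\chi}}\le\gamma/10$ when $z\le E$, and $\norm{FT\ket{\chi}}\ge0.45\gamma$ when $z\ge E+\tau/2$. Amplitude estimation distinguishes these cases with $O(1/\gamma)$ applications of $FT$ and constant success probability \cite{bhmt}, which a majority vote amplifies. This supplies the decision needed for one round of bisection in $\tilde O(\lambda_*/c\gamma\tau)$ steps. Finally,
\[
\frac1{c\tau}\le\frac{100}{\epsilon}+\frac{100}{\gamma^2\max(g,\epsilon)},
\]
and summing over the logarithmically many rounds gives Eq.~\ref{eq:gamma}.

\end{document}
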